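\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cc}{\complement}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[]{MIT bag in convex domains:\\ a short proof of self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Pankrashkin's theorem that the MIT bag Dirac operator in any bounded convex domain is self-adjoint on its $H^1$-domain and has compact resolvent. The resolvent equation is solved directly from one inequality for Dirac operators in the whole space. Neither the theory for smooth domains nor an approximation of the boundary is needed. The same inequality gives the infinite mass limit.
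\end{abstract}

\maketitle

\section*{Introduction}

Fix a dimension $n\ge2$, put $N:=2^{\lfloor (n+1)/2\rfloor}$, and choose Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ which square to the identity and anticommute with each other. We write $\alpha\cdot x:=\sum_k x_k\alpha_k$ for $x\in\RR^n$ and consider the Dirac expression with mass $m\in\RR$,
\[
D_m:=-\rmi\sum_{k=1}^n\alpha_k\partial_k+m\beta .
\]
Given a bounded Lipschitz domain $\Omega\subset\RR^n$ with outer unit normal $\nu$, define the matrix function $\Gamma:=-\rmi\beta\,\alpha\cdot\nu$ a.e.\ on $\partial\Omega$. The \emph{MIT bag operator} in $L^2(\Omega,\CC^N)$ is
\begin{equation}\label{doma}
A^\Omega_m f:=D_mf,\qquad
\dom A^\Omega_m:=\big\{f\in H^1(\Omega,\CC^N):\ f=\Gamma f\text{ on }\partial\Omega\big\}.
\end{equation}
Following Berry and Mondragon \cite{BM}, one thinks of it as the limit, for $M\to+\infty$, of the operators
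\begin{equation}\label{bmm}
B^\Omega_{m,M}:=D_0+(m\one_\Omega+M\one_{\Omega^\cc})\beta,\qquad
\dom B^\Omega_{m,M}:=H^1(\RR^n,\CC^N),
\end{equation}
in $L^2(\RR^n,\CC^N)$, where $\Omega^\cc:=\RR^n\setminus\Omega$.

For smooth $\Omega$, the self-adjointness of $A^\Omega_m$ was proved in \cite{ALTR,baer,beng,OBV}, and the infinite mass limit was justified in \cite{ALTMR,BCLTS,mobp,SV}. A concave corner destroys the self-adjointness on the domain \eqref{doma}, see \cite{LTOB}. For general Lipschitz $\Omega$ it is restored on a domain of $H^{1/2}$-type; Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP} recently proved this in all dimensions using singular integral operators. For convex $\Omega$ no regularity is lost, by the following theorem of Pankrashkin \cite[Thm.~1]{P}.

\begin{theorem}[Self-adjointness]\label{thm1}
For every bounded convex domain $\Omega\subset\RR^n$ and every $m\in\RR$, the operator $A^\Omega_m$ given by \eqref{doma} is self-adjoint in $L^2(\Omega,\CC^N)$, and its resolvent is compact.
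\end{theorem}

The only proof we know of is the original one; the extension to generalized MIT bag conditions in \cite{DP} is obtained by reduction to Theorem~\ref{thm1}. That proof follows the scheme of \cite[Sec.~3.2]{gris} and has four ingredients: the self-adjointness for smooth domains, which rests on elliptic boundary regularity; a formula for $\|A^\Omega_mf\|^2$ in smooth domains involving the mean curvature; an approximation of $\Omega$ by smooth convex domains with uniformly Lipschitz charts and a.e.\ convergent normals; and a comparison of traces on the varying boundaries.

The purpose of this note is to give a proof which needs none of these. We keep the weak compactness argument of \cite{gris,P}, but we leave $\Omega$ fixed and take the approximate solutions from the operators \eqref{bmm}, whose self-adjointness is immediate. Everything then follows from the inequality
\[
\int_\Omega|\nabla u|^2\,\dd x+\frac M2\int_{\partial\Omega}|u-\Gamma u|^2\,\dd\cH^{n-1}
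\le\int_{\RR^n}|B^\Omega_{0,M}u|^2\,\dd x,
\]
where $\cH^{n-1}$ is the surface measure. The first term on the left supplies the $H^1$-regularity, and the second one enforces the boundary condition as $M\to+\infty$.

As a by-product we recover the infinite mass limit. Below, $E_j$ denotes the $j$-th lowest eigenvalue counted with multiplicity, and $\oplus$ refers to the splitting of $\RR^n$ into $\Omega$ and $\Omega^\cc$.

\begin{theorem}[Infinite mass limit]\label{thm2}
Let $\Omega\subset\RR^n$ be a bounded convex domain, $m\in\RR$ and $z\in\CC\setminus\RR$. Then, as $M\to+\infty$,
\[
\big\|(B^\Omega_{m,M}-z)^{-1}-(A^\Omega_m-z)^{-1}\oplus0\big\|=O(M^{-1/2}),
\]
and $E_j\big((B^\Omega_{m,M})^2\big)=E_j\big((A^\Omega_m)^2\big)+O(M^{-1/2})$ for each $j\in\NN$.
\end{theorem}

This statement is also known. The eigenvalue convergence was shown in \cite[Thm.~3]{P} for piecewise smooth convex domains with bounded mean curvature, and the resolvent estimate was obtained in \cite{BKMP} by means of Poincar\'e--Steklov operators. The curvature formula of \cite[Thm.~2]{P} is neither used nor reproved here.

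Both steps leading to the above inequality have predecessors in the literature on the infinite mass limit. The identity \eqref{square} is known for smooth domains \cite[Lem.~2.3]{mobp} and for piecewise smooth convex ones \cite{P}. Lemma~\ref{lem-trace} is equivalent to the lower bound $-M^2$ for the Robin Laplacian with parameter $M$ outside $\Omega$. This bound is proved in \cite[Thm.~2]{conical} for piecewise $C^2$ boundaries, and general convex domains are treated in \cite[Sec.~5]{BKMP}. In \cite{BKMP,P} such Robin estimates serve to prove convergence to an operator whose self-adjointness has been established beforehand. Our observation is that they can produce the self-adjointness on $H^1$ in the first place. We prove both steps in full, obtaining Lemma~\ref{lem-trace} by the averaging over directions familiar from Cauchy's surface area formula \cite{schneider}.

Theorem~\ref{thm1} is proved in Section~\ref{sec1}, where Remark~\ref{rmk-unb} also extends the self-adjointness to unbounded convex domains. Section~\ref{sec2} contains the proof of Theorem~\ref{thm2}.

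\section{Proof of Theorem~\ref{thm1} (self-adjointness)}\label{sec1}

We write $\langle\cdot,\cdot\rangle_X$ and $\|\cdot\|_X$ for the $L^2$ scalar product and norm over $X$, using the measure $\cH^{n-1}$ on $\partial\Omega$, and we abbreviate
\[
A:=A^\Omega_0,\qquad B_M:=B^\Omega_{0,M}=D_0+M\one_{\Omega^\cc}\beta .
\]
The Fourier transform turns $D_0$ into multiplication by the Hermitian matrix $\alpha\cdot\xi$, whose square is $|\xi|^2$. Hence $D_0$ is self-adjoint on $H^1(\RR^n,\CC^N)$ and satisfies $\|D_0u\|_{\RR^n}=\|\nabla u\|_{\RR^n}$. The operators \eqref{bmm} are bounded symmetric perturbations of it, so they are self-adjoint as well.

A bounded convex domain is Lipschitz, and we use three textbook consequences of this fact \cite[Chap.~1]{gris}: the trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is bounded, integration by parts is valid for pairs of $H^1(\Omega)$-functions, and the embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact. In particular, for $f,g\in H^1(\Omega,\CC^N)$ we have
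\begin{equation}\label{green}
\langle D_0f,g\rangle_\Omega-\langle f,D_0g\rangle_\Omega
=\langle-\rmi\,\alpha\cdot\nu f,g\rangle_{\partial\Omega}
=\langle\Gamma f,\beta g\rangle_{\partial\Omega}.
\end{equation}
The anticommutation relations give $\Gamma^*=\Gamma$, $\Gamma^2=1$ and $\Gamma\beta=-\beta\Gamma$. If $g=\Gamma g$ on $\partial\Omega$, then the right-hand side of \eqref{green} is also equal to $-\langle f,\beta g\rangle_{\partial\Omega}$. Taking the mean of the two expressions we obtain
\begin{equation}\label{green2}
\langle f,D_0g\rangle_\Omega-\langle D_0f,g\rangle_\Omega
=\tfrac12\langle f-\Gamma f,\beta g\rangle_{\partial\Omega}
\quad\text{if }g\in\dom A.
\end{equation}
Thus the densely defined operator $A$ is symmetric.

The convexity is exploited in the following lemma.

\begin{lemma}[Exterior trace inequality]\label{lem-trace}
Every $u\in H^1(\RR^n,\CC^N)$ satisfies
\[
\|u\|^2_{\partial\Omega}\le2\|u\|_{\Omega^\cc}\|\nabla u\|_{\Omega^\cc}.
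\]
\end{lemma}

\begin{proof}
By density we may assume that $u\in C^\infty_c(\RR^n,\CC^N)$. Put $w:=|u|^2$. Fix a unit vector $e$, and let $\Omega_e$ be the orthogonal projection of $\Omega$ onto $e^\perp$. By convexity,
\[
\Omega=\big\{y+te:\ y\in\Omega_e,\ a(y)<t<b(y)\big\},
\]
where $a$ is convex and $b$ is concave, so both are locally Lipschitz. For $y\in\Omega_e$, integration along the two half-lines lying outside $\Omega$ gives
\begin{equation}\label{line}
w\big(y+a(y)e\big)+w\big(y+b(y)e\big)
\le\int_{\RR\setminus(a(y),b(y))}\big|e\cdot\nabla w(y+te)\big|\,\dd t .
\end{equation}
On the graphs of $a$ and $b$ one has $|e\cdot\nu|\,\dd\cH^{n-1}=\dd y$. For any other point $s\in\partial\Omega$ the line $s+\RR e$ misses $\Omega$, which forces $e\cdot\nu(s)=0$ whenever $\nu(s)$ exists. Integrating \eqref{line} over $y\in\Omega_e$ we therefore obtain
\[
\int_{\partial\Omega}|e\cdot\nu|\,w\,\dd\cH^{n-1}\le\int_{\Omega^\cc}|e\cdot\nabla w|\,\dd x .
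\]
Now integrate over $e\in\SSS^{n-1}$. By rotation invariance there is $c_n>0$ with $\int_{\SSS^{n-1}}|e\cdot\xi|\,\dd e=c_n|\xi|$ for all $\xi\in\RR^n$. This constant appears on both sides and cancels, hence
\[
\int_{\partial\Omega}w\,\dd\cH^{n-1}\le\int_{\Omega^\cc}|\nabla w|\,\dd x
\le2\int_{\Omega^\cc}|u|\,|\nabla u|\,\dd x
\le2\|u\|_{\Omega^\cc}\|\nabla u\|_{\Omega^\cc}.\qedhere
\]
\end{proof}

\begin{lemma}[Uniform estimate]\label{lem-key}
For all $M>0$ and $u\in H^1(\RR^n,\CC^N)$,
\[
\|\nabla u\|^2_\Omega+\frac M2\|u-\Gamma u\|^2_{\partial\Omega}\le\|B_Mu\|^2_{\RR^n}.
\]
\end{lemma}

\begin{proof}
Take $f=u$ and $g=\beta u$ in \eqref{green} and use $D_0\beta=-\beta D_0$. Then do the same over $\RR^n$, where there is no boundary term. This gives
\begin{equation}\label{cross}
2\re\langle D_0u,\beta u\rangle_\Omega=\langle\Gamma u,u\rangle_{\partial\Omega},
\qquad
2\re\langle D_0u,\beta u\rangle_{\RR^n}=0 .
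\end{equation}
Subtracting, and recalling that $\Gamma$ is Hermitian and unitary, we find
\[
2\re\langle D_0u,\beta u\rangle_{\Omega^\cc}=-\langle\Gamma u,u\rangle_{\partial\Omega}
=\tfrac12\|u-\Gamma u\|^2_{\partial\Omega}-\|u\|^2_{\partial\Omega}.
\]
Consequently,
\begin{equation}\label{square}
\begin{aligned}
\|B_Mu\|^2_{\RR^n}
&=\|\nabla u\|^2_{\RR^n}+2M\re\langle D_0u,\beta u\rangle_{\Omega^\cc}+M^2\|u\|^2_{\Omega^\cc}\\
&=\|\nabla u\|^2_\Omega+\frac M2\|u-\Gamma u\|^2_{\partial\Omega}\\
&\qquad+\Big[\|\nabla u\|^2_{\Omega^\cc}-M\|u\|^2_{\partial\Omega}+M^2\|u\|^2_{\Omega^\cc}\Big].
\end{aligned}
\end{equation}
By Lemma~\ref{lem-trace} the bracket is at least $\big(\|\nabla u\|_{\Omega^\cc}-M\|u\|_{\Omega^\cc}\big)^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $z\in\{\rmi,-\rmi\}$ and $g\in L^2(\Omega,\CC^N)$. Extend $g$ by zero to $\RR^n$, and for $M>0$ put
\[
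u_M:=(B_M-z)^{-1}g\in H^1(\RR^n,\CC^N),\qquad f_M:=u_M|_\Omega .
\]
The mass term of $B_M$ vanishes in $\Omega$, so $(D_0-z)f_M=g$ in $\Omega$. The symmetry of $B_M$ gives $\|B_Mu_M\|^2_{\RR^n}+\|u_M\|^2_{\RR^n}=\|g\|^2_\Omega$, and Lemma~\ref{lem-key} yields
\begin{equation}\label{bound}
\|f_M\|^2_{H^1(\Omega)}+\frac M2\|f_M-\Gamma f_M\|^2_{\partial\Omega}\le\|g\|^2_\Omega .
\end{equation}
Hence, along some sequence $M\to+\infty$, the functions $f_M$ converge weakly in $H^1(\Omega,\CC^N)$ to a function $f$ with $\|f\|_{H^1(\Omega)}\le\|g\|_\Omega$, while $\|f_M-\Gamma f_M\|_{\partial\Omega}\to0$. The linear maps
\[
v\mapsto(D_0-z)v\in L^2(\Omega,\CC^N),\qquad
v\mapsto(1-\Gamma)v|_{\partial\Omega}\in L^2(\partial\Omega,\CC^N)
\]
are bounded on $H^1(\Omega,\CC^N)$, so they preserve weak convergence. It follows that $(D_0-z)f=g$ in $\Omega$ and $f=\Gamma f$ on $\partial\Omega$. In other words, $f\in\dom A$ and $(A-z)f=g$.

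We have shown that $\ran(A\pm\rmi)=L^2(\Omega,\CC^N)$, so the symmetric operator $A$ is self-adjoint. Moreover,
\begin{equation}\label{res}
\big\|(A\pm\rmi)^{-1}g\big\|_{H^1(\Omega)}\le\|g\|_\Omega
\quad\text{for all }g\in L^2(\Omega,\CC^N),
\end{equation}
and the compact embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ shows that $A$ has compact resolvent. Both properties pass to the bounded symmetric perturbation $A^\Omega_m=A+m\beta$.
\end{proof}

\begin{remark}\label{rmk-unb}
The operator \eqref{doma} is also self-adjoint if the convex domain $\Omega\ne\RR^n$ is unbounded, which includes the convex sectors and circular cones studied in \cite{CL,LTOB}. The proof needs only the following changes.

By intersecting $\Omega$ with large balls one sees that the trace map $H^1(\Omega)\to L^2(K)$ is bounded for each compact $K\subset\partial\Omega$, and that \eqref{green} and \eqref{green2} hold for functions with bounded support. Take $\chi\in C^\infty_c(\RR^n)$ with $\chi=1$ near $0$. For $f\in\dom A$ the functions $\chi(\cdot/R)f$ belong to $\dom A$ and converge to $f$ in $H^1$ as $R\to\infty$, so $A$ is symmetric.

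In the proof of Lemma~\ref{lem-trace}, each of the functions $a$ and $b$ is now either finite everywhere or infinite everywhere, since an open convex set containing a half-line contains the parallel half-line issuing from any of its points. In the infinite case the corresponding graph and half-line are omitted. Thus both lemmas hold for $u\in C^\infty_c(\RR^n,\CC^N)$. By density, Lemma~\ref{lem-key} holds on $H^1(\RR^n,\CC^N)$ with $\partial\Omega$ replaced by any compact $K\subset\partial\Omega$, and then so does \eqref{bound}. The weak limit $f$ therefore satisfies $f=\Gamma f$ on every such $K$, and again $\ran(A\pm\rmi)=L^2(\Omega,\CC^N)$.
\end{remark}

\section{Proof of Theorem~\ref{thm2} (infinite mass limit)}\label{sec2}

Let $\Omega$ be bounded again. Assume that $\mu:=M-m>0$, note that $B^\Omega_{m,M}=B_\mu+m\beta$, and set
\[
R_M:=(B^\Omega_{m,M}-z)^{-1},\qquad R:=(A^\Omega_m-z)^{-1}\oplus0 .
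\]
The letter $C$ stands for constants depending only on $\Omega$, $m$ and $z$.

\subsection{Resolvents}
Take $g,h\in L^2(\RR^n,\CC^N)$ of norm one and put
\[
u:=R_Mg,\qquad v:=(A^\Omega_m-\bar z)^{-1}(h|_\Omega).
\]
Then $\|u\|_{\RR^n}\le C$ and $\|v\|_\Omega\le C$. The equations
\[
B_\mu u=g+(z-m\beta)u,\qquad Av=h|_\Omega+(\bar z-m\beta)v
\]
give $\|B_\mu u\|_{\RR^n}\le C$ and $\|Av\|_\Omega\le C$. By \eqref{res} and the boundedness of the trace map we have $\|v\|_{\partial\Omega}\le C$, and by Lemma~\ref{lem-key} we have $\|u-\Gamma u\|_{\partial\Omega}\le C\mu^{-1/2}$. The second identity in \eqref{cross} implies
\begin{equation}\label{ext}
\mu\|u\|^2_{\Omega^\cc}=\re\langle B_\mu u,\beta u\rangle_{\RR^n}\le\|B_\mu u\|_{\RR^n}\|u\|_{\RR^n},
\end{equation}
so that $\|u\|_{\Omega^\cc}\le C\mu^{-1/2}$. Finally, using \eqref{green2},
\begin{align*}
\big\langle(R_M-R)g,h\big\rangle_{\RR^n}
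&=\langle u,h\rangle_{\RR^n}-\langle g,v\rangle_\Omega\\
&=\langle u,h\rangle_{\Omega^\cc}+\big\langle u,(D_m-\bar z)v\big\rangle_\Omega-\big\langle(D_m-z)u,v\big\rangle_\Omega\\
&=\langle u,h\rangle_{\Omega^\cc}+\tfrac12\langle u-\Gamma u,\beta v\rangle_{\partial\Omega}.
\end{align*}
Both terms are at most $C\mu^{-1/2}$ in absolute value, hence $\|R_M-R\|\le C\mu^{-1/2}$.

\subsection{Eigenvalues}
Choose $z=\rmi$. The operators
\[
T_M:=R_M^*R_M=\big((B^\Omega_{m,M})^2+1\big)^{-1},\qquad
T:=R^*R=\big((A^\Omega_m)^2+1\big)^{-1}\oplus0
\]
satisfy $\|T_M-T\|=O(M^{-1/2})$. The max-min values
\[
\lambda_j(S):=\sup_{\dim F=j}\ \min_{f\in F,\ \|f\|=1}\langle f,Sf\rangle
\]
of a bounded self-adjoint operator $S$ are $1$-Lipschitz with respect to the operator norm, so $\lambda_j(T_M)=\lambda_j(T)+O(M^{-1/2})$ for every $j$. By Theorem~\ref{thm1}, the numbers $\lambda_j(T)=\big(E_j((A^\Omega_m)^2)+1\big)^{-1}$ are positive and tend to zero as $j\to\infty$.

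Given $j$, pick $k$ with $\lambda_k(T)<\lambda_j(T)$. For large $M$ we then have $\lambda_k(T_M)<\lambda_j(T_M)$. By the min-max principle, $\lambda_j(T_M)$ lies above the essential spectrum of $T_M$ and is its $j$-th largest eigenvalue. This means that $\lambda_j(T_M)=\big(E_j((B^\Omega_{m,M})^2)+1\big)^{-1}$, and taking reciprocals completes the proof. \qed

\begin{remark}
The convexity in Theorems~\ref{thm1} and~\ref{thm2} can be relaxed. Let $\Omega$ be a bounded Lipschitz domain such that, for some $c\ge0$, the bracket in \eqref{square} is at least $-cM\|u\|^2_{\Omega^\cc}$ for all $u$ and all large $M$. This is the Robin eigenvalue condition of \cite{BKMP} with remainder $O(M)$. Since \eqref{ext} holds for all $u\in H^1(\RR^n,\CC^N)$ and $\mu>0$, Lemma~\ref{lem-key} remains true for large $M$ with the additional term $c\|B_Mu\|_{\RR^n}\|u\|_{\RR^n}$ on the right. The right-hand side of \eqref{bound} is then multiplied by $1+c/2$, and the rest of both proofs changes only in the constants.
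\end{remark}

\end{document}
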